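\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tm}{T_{\mathrm{max}}}

\begin{document}
\title[Barriers in chemotaxis models with local sensing]{Barriers and uniform boundedness in chemotaxis models with local sensing and oscillating motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Classical solutions to the fully parabolic Keller--Segel system with local sensing, and to its parabolic-elliptic version, are shown to be global and bounded as soon as the motility is suitably controlled on a sparse sequence of intervals. Its behaviour elsewhere is irrelevant. As a consequence, for mildly regular motilities, the lower bounds required so far can be replaced by conditions on an upper limit. The proof rests on a bound for the total motility of the population, valid for every positive motility function, and on a comparison argument performed after integration in time.
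\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Given a smooth bounded domain $\Omega\subset\mathbb{R}^N$, $N\ge2$, with outward unit normal $\mathbf{n}$, and a number $\tau\ge0$, we study
\begin{subequations}\label{ks}
\begin{align}
&\partial_t u=\Delta\big(u\gamma(v)\big) &&\text{in }(0,\infty)\times\Omega,\label{ks1}\\
&\tau\partial_t v=\Delta v-v+u &&\text{in }(0,\infty)\times\Omega,\label{ks2}\\
&\nabla\big(u\gamma(v)\big)\cdot\mathbf{n}=\nabla v\cdot\mathbf{n}=0 &&\text{on }(0,\infty)\times\partial\Omega,\label{ks3}\\
&(u,v)(0)=(u^{in},v^{in}) &&\text{in }\Omega.\label{ks4}
\end{align}
\end{subequations}
This model goes back to Keller and Segel~\cite{KS1971} and is used to explain stripe formation in bacterial colonies~\cite{Liu2011}. Cells with density $u$ secrete a signal $v$ and move at a rate $\gamma(v)$ set by its local value. They are attracted by the signal at levels where $\gamma$ decreases and repelled at levels where it increases. Our standing assumptions are
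\begin{equation}\label{A0}
\gamma\in C^3((0,\infty)),\qquad \gamma>0,
\end{equation}
and
\begin{equation}\label{ini}
u^{in},v^{in}\in W^{1,\infty}(\Omega),\qquad u^{in}\ge0,\quad u^{in}\not\equiv0,\quad v^{in}>0\ \text{ in }\bar\Omega.
\end{equation}
When $\tau=0$, the function $v^{in}$ is the one determined from $u^{in}$ by~\eqref{ks2}--\eqref{ks3}.

For $\tau=0$, Jiang and Lauren\c{c}ot~\cite{JiLa2021,JiLa2024} proved that~\eqref{A0} suffices for global existence. They also showed in~\cite{JiLa2024} that all solutions are bounded if
\begin{equation}\label{sup}
\limsup_{s\to\infty}\gamma(s)=\infty,
\end{equation}
because $v$ cannot cross a level at which $\gamma$ attains its running maximum. They raised the same question for $\tau>0$, and observed in~\cite{JiLa2026} that their argument does not seem to extend to that case. For $\tau>0$, boundedness of all solutions is known in the following three regimes.
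\begin{itemize}
\item[(i)] $\gamma$ lies between two positive constants, by Xiao and Jiang~\cite{XiJi2023}; see~\cite{TaWi2017} for an earlier planar result.
\item[(ii)] $\liminf_{s\to\infty}\gamma(s)>1/\tau$, by Jiang and Lauren\c{c}ot~\cite{JiLa2026}.
\item[(iii)] $\limsup_{s\to\infty}\gamma(s)<1/\tau$ and $\gamma$ decays slowly~\cite{FuJi2021b,FuSe2022b,JLZ2022,XiJi2023}. For $N=2$ this means $\liminf_{s\to\infty}e^{\chi s}\gamma(s)>0$ for all $\chi>0$. For $N\ge3$ it means $c s^{-k}\le\gamma(s)\le Cs^{-l}$ for large $s$, with $0\le l\le k<N/(N-2)$ and $k-l<2/(N-2)$.
\end{itemize}
Some restriction on the decay is necessary, since there are unbounded solutions when $\gamma(s)=e^{-\chi s}$, $\chi>0$; see~\cite{FuJi2020,FuJi2021a,FuSe2022a,JiWa2020}.

Each of (i)--(iii) constrains $\gamma$ on an entire half-line. None of them covers a motility such as $\gamma(s)=e^{s\sin\log s}$, which satisfies~\eqref{sup} but is exponentially small along a sequence. We show that a sparse sequence of intervals is enough to decide boundedness, for every $\tau\ge0$. Set
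\begin{equation*}
\omega_N(s):=\begin{cases}1,&N\le3,\\ 1+\log s,&N=4,\\ s^{(N-4)/(N-2)},&N\ge5,\end{cases}
\qquad
\Theta_N(g):=\begin{cases}\log(2+g),&N=2,\\ (2+g)^{(N-2)/2},&N\ge3,\end{cases}
\end{equation*}
and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

\begin{theorem}\label{thm1}
Let $\tau\ge0$ and assume~\eqref{A0} and~\eqref{ini}. Suppose that there are intervals $I_j=[a_j,a_j+\ell_j]$, with $0<\ell_j\le a_j$ and $a_j\to\infty$, such that
\begin{equation}\label{B}
\frac{\ell_j}{\omega_N(a_j)}\to\infty
\quad\text{and}\quad
\begin{cases}
\displaystyle \ell_j\,a_j^{2/(N-2)}\min_{I_j}\gamma\to\infty &\text{if }N\ge3,\\[2mm]
\displaystyle \liminf_{j\to\infty}\ a_j^{-1}\log\min_{I_j}\gamma\ge0 &\text{if }N=2.
\end{cases}
\end{equation}
If $\tau>0$, suppose also that there are compact intervals $J_j$, with $\min J_j\to\infty$, such that
\begin{equation}\label{V}
|J_j|\Big(\tau\min_{J_j}\gamma-1\Big)\to\infty
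\qquad\text{or}\qquad
\frac{|J_j|}{\Theta_N(\max_{J_j}\gamma)}\to\infty.
\end{equation}
Then~\eqref{ks} has a unique non-negative global classical solution, and
\begin{equation}\label{ub}
\sup_{t\ge0}\big(\|u(t)\|_\infty+\|v(t)\|_\infty\big)<\infty.
\end{equation}
\end{theorem}

Outside the intervals $I_j$ and $J_j$, nothing beyond~\eqref{A0} is assumed, and their union may have density zero. The results (i)--(iii) all follow by choosing $I_j=J_j=[j,2j]$, and the upper bound $Cs^{-l}$ in (iii) is no longer needed. If the ratios $\max_{I_j}\gamma/\min_{I_j}\gamma$ are bounded, a subsequence of $(I_j)$ satisfies~\eqref{V}. For $N\ge3$ it is thus enough that, along one sequence $s_j\to\infty$,
\begin{equation*}
\max_{[s_j,2s_j]}\gamma\le C\min_{[s_j,2s_j]}\gamma
\qquad\text{and}\qquad
s_j^{N/(N-2)}\gamma(s_j)\to\infty.
\end{equation*}

Mild regularity of $\gamma$ turns~\eqref{B} and~\eqref{V} into conditions on an upper limit. We call a function \emph{semibounded} if it is bounded from above or from below on $[1,\infty)$.

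\begin{corollary}\label{cor2}
Let $\tau\ge0$ and assume~\eqref{A0} and~\eqref{ini}. The conclusion of Theorem~\ref{thm1} holds in each of the following cases.
\begin{itemize}
\item[(a)] $N\le3$, and $\gamma$ is uniformly continuous on $[1,\infty)$ and satisfies~\eqref{sup}.
\item[(b)] $N\le3$, $\gamma'/\gamma$ is semibounded, and
\[
\limsup_{s\to\infty}\frac{\log\gamma(s)}{s}\ge0\ \text{ if }N=2,\qquad
\limsup_{s\to\infty}s^2\gamma(s)=\infty\ \text{ if }N=3.
\]
\item[(c)] $N\ge3$, $s\gamma'(s)/\gamma(s)$ is semibounded, and $\limsup_{s\to\infty}s^{N/(N-2)}\gamma(s)=\infty$.
\item[(d)] $\liminf_{s\to\infty}\gamma(s)>0$, and either $\gamma$ is uniformly continuous on $[1,\infty)$ or $\gamma'/\gamma$ is semibounded.
\end{itemize}
\end{corollary}

Parts (a)--(c) carry the boundedness theorem of~\cite{JiLa2024} over to the fully parabolic system for regular motilities. Parts (b) and (c) go much further than~\eqref{sup}, and appear to be new even when $\tau=0$ and $\gamma$ is monotone. Part (d) removes the threshold $1/\tau$ from (ii) for regular motilities. The planar condition in (b) cannot be relaxed, in view of the example $e^{-\chi s}$.

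Short intervals serve as well, in any dimension, if $\gamma$ is large enough on them. The next result applies for instance to $\gamma(s)=e^{s\sin s}$.

\begin{theorem}\label{thm3}
Let $\tau>0$ and assume~\eqref{A0} and~\eqref{ini}. If there are $a_j<b_j$ with $a_j\to\infty$ and
\begin{equation}\label{H}
\frac{b_j-a_j}{b_j}\Big(\tau\min_{[a_j,b_j]}\gamma-1\Big)\to\infty,
\end{equation}
then the conclusion of Theorem~\ref{thm1} holds.
\end{theorem}

Both theorems rely on estimates that hold for every motility. Let $\cA:=I-\Delta$, with homogeneous Neumann boundary conditions, and let $w:=\cA^{-1}[u]$.

\begin{theorem}\label{thm4}
Let $\tau\ge0$, assume~\eqref{A0} and~\eqref{ini}, and let $(u,v)$ be the classical solution to~\eqref{ks} on its maximal interval $[0,\Tm)$. There is $C>0$ such that
\begin{equation}\label{lin}
\int_0^t\|(u\gamma(v))(s)\|_1\,\rd s+\|w(t)\|_\infty\le C(1+t),\qquad t\in[0,\Tm).
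\end{equation}
If~\eqref{B} holds, then $w$ is bounded on $[0,\Tm)\times\Omega$. If $\tau>0$ and~\eqref{V} holds, then $\Tm=\infty$.
\end{theorem}

When $\tau=0$ we have $v=w$, so~\eqref{lin} adds a linear growth bound to the global existence theorem of~\cite{JiLa2024}. Two questions remain open for $\tau>0$. We do not prove global existence under~\eqref{A0} alone, and we do not prove boundedness under~\eqref{sup} alone: a motility with very thin peaks may violate~\eqref{B}, \eqref{V} and~\eqref{H}. We also make no claim that the exponents are optimal for $N\ge3$.

\medskip

We describe the method for $\tau=0$, $N=3$ and $I=[a,2a]$. The starting point is the identity
\begin{equation}\label{key0}
\partial_tw+u\gamma(v)=\cA^{-1}\big[u\gamma(v)\big],
\end{equation}
due to Fujie and Jiang~\cite{FuJi2020,FuJi2021a}. Its right-hand side has so far been controlled through monotonicity of $\gamma$ or bounds on $\gamma$. We use instead that it dominates a multiple of $\|u\gamma(v)\|_1$ at \emph{every} point. By conservation of mass, $v$ is of moderate size on half of $\Omega$, and there the left-hand side is harmless. Reading~\eqref{key0} on that part of $\Omega$ bounds the time averages of $\|u\gamma(v)\|_1$, whatever $\gamma$ may be.

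It follows that $w$ rises at a bounded average speed, and needs a time of order $a$ to cross $I$. During that time $\int(w-a)_+\,\rd t$ becomes of order $a^2$ at some point. On the other hand, \eqref{key0} bounds $\int u\,\one_{\{w\in I\}}\,\rd t$ by a multiple of $a/\min_I\gamma$. This function lives on a set of measure $O(a^{-3})$, so its potential is $O(a^{-1}/\min_I\gamma)$. The two facts are incompatible when $a^3\min_I\gamma$ is large, so $I$ is a barrier. For $\tau>0$ we truncate $2w-v$ rather than $w$, which confines $v$ and $w$ to $I$ simultaneously. A second barrier, provided by~\eqref{V}, then bounds $v$.

Besides~\eqref{key0}, we borrow the auxiliary functions $\Psi$, $\psi$, $\eta$ from~\cite{JiLa2026}, and the iteration of $\cA^{-1}$ from~\cite{JiLa2026,XiJi2023}. Lemma~\ref{lem5.1} is a localized form of a comparison argument in~\cite{JiLa2026}. Integrating in time before using elliptic theory, and comparing heat kernels with different diffusivities, are classical devices for reaction-diffusion systems~\cite{MaPi1992,Pier2010}.

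Section~\ref{sec2} collects preliminary material. The estimates valid for all motilities are derived in Section~\ref{sec3}. Barriers for $w$ and for $v$ are constructed in Sections~\ref{sec4} and~\ref{sec5}, and the results above are deduced in Section~\ref{sec6}.

\section{Preliminaries}\label{sec2}

We use the following local existence result and continuation criterion. They are Propositions~2.1 and~2.2 of~\cite{JiLa2024} for $\tau=0$, and Propositions~2.1 and~2.2 of~\cite{JiLa2026} for $\tau>0$.

\begin{proposition}\label{prop2.1}
Assume~\eqref{A0} and~\eqref{ini}. Then~\eqref{ks} has a unique non-negative classical solution
\[
u,v\in C\big([0,\Tm)\times\bar\Omega\big)\cap C^{1,2}\big((0,\Tm)\times\bar\Omega\big)
\]
on a maximal interval $[0,\Tm)$. There is $v_*>0$ such that, for $t\in[0,\Tm)$,
\begin{equation}\label{mass}
\|u(t)\|_1=m:=\|u^{in}\|_1,\qquad \|v(t)\|_1\le m_1:=\max\{m,\|v^{in}\|_1\},\qquad v(t)\ge v_*.
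\end{equation}
If $v$ is bounded on $[0,\min\{T,\Tm\})\times\Omega$ for each $T>0$, then $\Tm=\infty$. If $v$ is bounded on $[0,\Tm)\times\Omega$, then~\eqref{ub} holds as well.
\end{proposition}

This solution is fixed from now on. Constants $C$, $C_1,\dots$ may depend on $\Omega$, $\tau$, $\gamma$ and the initial data, but never on time or on the intervals under consideration. We put
\[
B:=\max\{1,\|u^{in}\|_\infty,\|v^{in}\|_\infty\},\qquad \cL:=\tau\partial_t+\cA,\qquad \varphi:=u\gamma(v),\qquad P:=\cA^{-1}[\varphi].
\]
Then $0\le w(0)\le B$ and $\|w(t)\|_1=m$. Applying $\cA^{-1}$ to~\eqref{ks1} and~\eqref{ks2} gives
\begin{equation}\label{key}
\partial_tw+\varphi=P,\qquad \tau\partial_t\cA^{-1}[v]+v=w.
\end{equation}
In particular,
\begin{equation}\label{Lw}
\cL[v]=u,\qquad \cL[w]=u+\tau P-\tau\varphi.
\end{equation}

Let $\cS(\sigma):=e^{-\sigma\cA}$, so that $\cA^{-1}=\int_0^\infty\cS(\sigma)\,\rd\sigma$. The kernel of $\cS(\sigma)$ is $e^{-\sigma}k(\sigma,x,y)$, where $k$ is the Neumann heat kernel. There is $c\ge2$ such that, for $\sigma\in(0,1]$ and $x,y\in\bar\Omega$,
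\begin{equation}\label{gauss}
c^{-1}\sigma^{-N/2}e^{-c|x-y|^2/\sigma}\le k(\sigma,x,y)\le c\,\sigma^{-N/2}e^{-|x-y|^2/(c\sigma)};
\end{equation}
see~\cite[Theorem~3.2.9]{Davi1989} and~\cite[Theorem~3.1]{ChKa2015}. Since $\cS$ is an exponentially decaying analytic semigroup on $C(\bar\Omega)$, see~\cite[Section~3.1]{Luna1995}, we also have
\begin{equation}\label{anal}
\sigma\|\cA\cS(\sigma)f\|_\infty+\sigma^{1/2}\|\nabla\cS(\sigma)f\|_\infty\le C\|f\|_\infty,\qquad\sigma>0.
\end{equation}
For non-negative $f$, the bounds~\eqref{gauss} yield, with some $c_*>0$,
\begin{gather}
\|\cS(\sigma)f\|_\infty\le c\,e^{-\sigma}\big(1+\sigma^{-N/2}\big)\|f\|_1,\qquad \cA^{-1}[f]\ge c_*\|f\|_1,\label{ultra}\\
\cS(\sigma)f\le e\,c^2\lambda^{N/2}\,\cS(\lambda\sigma)f\qquad\text{if }\lambda\ge c^2\text{ and }0<\sigma\le1/\lambda.\label{comp}
\end{gather}

\begin{lemma}\label{lem2.2}
If $f\in L^\infty(\Omega)$ and $K\ge0$ satisfy $0\le f\le\cA^{-1}[f]+K$, then $\|f\|_\infty\le NK+C\|f\|_1$.
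\end{lemma}

\begin{proof}
The operator $\cA^{-1}$ preserves order and constants, so iteration gives $f\le\cA^{-N}[f]+NK$. By~\eqref{ultra}, $\cA^{-N}=\frac{1}{(N-1)!}\int_0^\infty\sigma^{N-1}\cS(\sigma)\,\rd\sigma$ is bounded from $L^1(\Omega)$ to $L^\infty(\Omega)$.
\end{proof}

The next lemma records what conservation of mass says about $w$. Let
\[
Q(\sigma):=c\int_\sigma^\infty e^{-s}\big(1+s^{-N/2}\big)\,\rd s.
\]
This function decreases from $\infty$ to $0$ and decays exponentially. Moreover, $Q(\sigma)\le C\sigma^{1-N/2}$ if $N\ge3$, and $Q(\sigma)\le C(1+(\log(1/\sigma))_+)$ if $N=2$. By~\eqref{ultra},
\begin{equation}\label{Q}
\|\cS(\sigma)\cA^{-1}[f]\|_\infty\le Q(\sigma)\|f\|_1.
\end{equation}

\begin{lemma}\label{lem2.3}
\textup{(a)} If $W\ge1$ and $w\le W$ in $[0,T]\times\Omega$, then
\[
\int_0^\infty\sup_{t\in[0,T]}\|\cS(\sigma)w(t)\|_\infty\,\rd\sigma\le C\omega_N(W).
\]
\textup{(b)} Set $\rho_N(a):=a^{-2/(N-2)}$ for $N\ge3$ and $\rho_2(a):=e^{-\beta a}$. For a suitable $\beta=\beta(\Omega,m)>0$,
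\[
\cA^{-1}\big[\one_{\{w(t)>a/2\}}\big]\le C\rho_N(a),\qquad a\ge1,\quad t\in[0,\Tm).
\]
\end{lemma}

\begin{proof}
(a) The integrand is at most $\min\{W,mQ(\sigma)\}$ by~\eqref{Q}. For $N\le3$, the function $Q$ is integrable. For $N\ge4$, split the integral at $\sigma=W^{-2/(N-2)}$.

(b) Choose $\sigma$ with $mQ(\sigma)=a/4$. The bounds on $Q$ give $\sigma\le C\rho_N(a)$. We use the decomposition
\[
\cA^{-1}[f]=\int_0^\sigma\cS(s)f\,\rd s+\cS(\sigma)\cA^{-1}[f].
\]
For $f=u(t)$, the first term has $L^1$-norm at most $m\sigma$ and the second is at most $a/4$. Hence $E:=\{w(t)>a/2\}$ has measure $|E|\le4m\sigma/a$. For $f=\one_E$ we then obtain $\cA^{-1}[\one_E]\le\sigma+Q(\sigma)|E|\le2\sigma$.
\end{proof}

\section{Estimates for an arbitrary motility}\label{sec3}

Only~\eqref{A0} is assumed on $\gamma$ in this section. We start with the total motility of the population.

\begin{lemma}\label{lem3.1}
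For $0\le t_1\le t_2<\Tm$,
\[
\int_{t_1}^{t_2}\|\varphi(t)\|_1\,\rd t\le C(1+t_2-t_1).
\]
\end{lemma}

\begin{proof}
Let $M:=4m_1/|\Omega|$. By~\eqref{mass}, the set $\{v(t)\le M,\ w(t)\le M\}$ has measure at least $|\Omega|/2$ for each $t$. Fix a smooth function $\zeta:[0,\infty)\to[0,1]$ which equals $1$ on $[0,M]$ and $0$ on $[2M,\infty)$. Its primitive $Z(s):=\int_0^s\zeta$ takes values in $[0,2M]$. Multiplying the first identity in~\eqref{key} by $\zeta(v)\zeta(w)$ and using~\eqref{ultra}, we get
\begin{equation}\label{t1}
\frac{c_*|\Omega|}{2}\|\varphi\|_1\le\int_\Omega\zeta(v)\zeta(w)P\,\rd x
\le m\max_{[v_*,2M]}\gamma+\int_\Omega\zeta(v)\,\partial_tZ(w)\,\rd x.
\end{equation}
If $\tau=0$, then $v=w$ and the last term is the time derivative of a bounded quantity. The claim follows in that case.

Let $\tau>0$. We write
\begin{equation}\label{t2}
\int_\Omega\zeta(v)\,\partial_tZ(w)\,\rd x=\frac{\rd}{\rd t}\int_\Omega\zeta(v)Z(w)\,\rd x-\int_\Omega Z(w)\zeta'(v)\,\partial_tv\,\rd x.
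\end{equation}
By~\eqref{ks2}, an integration by parts and~\eqref{mass},
\begin{align}
-\tau\int_\Omega Z(w)\zeta'(v)\,\partial_tv\,\rd x
&=\int_\Omega\Big(Z(w)\zeta''(v)|\nabla v|^2+\zeta(w)\zeta'(v)\nabla w\cdot\nabla v\Big)\,\rd x\notag\\
&\qquad+\int_\Omega Z(w)\zeta'(v)(v-u)\,\rd x\notag\\
&\le C\Big(1+\int_{\{v<2M\}}|\nabla v|^2\,\rd x+\int_{\{w<2M\}}|\nabla w|^2\,\rd x\Big).\label{t3}
\end{align}
Test $\cA[w]=u$ with $(2M-w)_+$, and~\eqref{ks2} with $(2M-v)_+$. Since $u\ge0$, this gives
\[
\int_{\{w<2M\}}|\nabla w|^2\,\rd x\le2Mm,\qquad
\int_{\{v<2M\}}|\nabla v|^2\,\rd x\le2Mm_1-\frac\tau2\frac{\rd}{\rd t}\int_\Omega(2M-v)_+^2\,\rd x.
\]
We insert these bounds in~\eqref{t1}--\eqref{t3} and integrate over $(t_1,t_2)$. Both integrals that are differentiated in time are uniformly bounded, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem3.2}
For $0\le t_1\le t_2<\Tm$,
\[
\Big\|\int_{t_1}^{t_2}P(t)\,\rd t\Big\|_\infty\le C(1+t_2-t_1)+N\|\cA^{-1}[w(t_1)]\|_\infty.
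\]
\end{lemma}

\begin{proof}
Let $\Pi:=\int_{t_1}^{t_2}P\,\rd t\ge0$. By~\eqref{key},
\[
\cA[\Pi]=\int_{t_1}^{t_2}\varphi\,\rd t=\Pi+w(t_1)-w(t_2)\le\Pi+w(t_1).
\]
Hence $\Pi\le\cA^{-1}[\Pi]+\|\cA^{-1}[w(t_1)]\|_\infty$. Since $\|\Pi\|_1=\int_{t_1}^{t_2}\|\varphi\|_1\,\rd t$, Lemmas~\ref{lem2.2} and~\ref{lem3.1} complete the proof.
\end{proof}

For $\tau>0$ we introduce, following~\cite{JiLa2026}, the solutions $\Psi$ and $\eta$ of the Neumann problems
\[
\cL[\Psi]=\varphi,\quad\Psi(0)=0,\qquad\qquad\cL[\eta]=0,\quad\eta(0)=w(0)-v^{in},
\]
and we set $\psi:=\cA^{-1}[\Psi]$. Then $\Psi\ge0$, $\psi\ge0$, $|\eta|\le B$ and $\cL[\psi]=P$. By~\eqref{Lw} and uniqueness for the heat equation,
\begin{equation}\label{key2}
w+\tau\Psi=v+\tau\psi+\eta.
\end{equation}
For $\tau=0$ we simply put $\psi:=0$.

\begin{lemma}\label{lem3.3}
There is $C_1\ge1$ with the following property. If $W\ge1$, $T<\Tm$ and $w\le W$ in $[0,T]\times\Omega$, then
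\begin{gather}
\int_{t_1}^{t_2}P\,\rd t\le C_1(t_2-t_1)+C_1\omega_N(W),\qquad0\le t_1\le t_2\le T,\label{e1}\\
\max\big\{\tau\cA^{-1}[v],\ \tau\psi,\ w-v\big\}\le C_1\omega_N(W)\qquad\text{in }[0,T]\times\Omega.\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
Lemma~\ref{lem2.3}(a) gives $\cA^{-1}[w]\le C\omega_N(W)$, so~\eqref{e1} follows from Lemma~\ref{lem3.2}. As~\eqref{e2} is trivial for $\tau=0$, let $\tau>0$. By~\eqref{key} we have $\cL[\cA^{-1}[v]]=w$. Duhamel's formula and Lemma~\ref{lem2.3}(a) give
\[
\cA^{-1}[v(t)]\le B+\int_0^{t/\tau}\cS(\sigma)w(t-\tau\sigma)\,\rd\sigma\le C\omega_N(W).
\]
Next, we drop $w\ge0$ from~\eqref{key2} and apply $\cA^{-1}$. This yields
\[
\psi\le\cA^{-1}[\psi]+\frac{\cA^{-1}[v]+B}{\tau}\le\cA^{-1}[\psi]+C\omega_N(W).
\]
By Lemma~\ref{lem3.1},
\[
\|\psi(t)\|_1=\frac1\tau\int_0^te^{-(t-s)/\tau}\|\varphi(s)\|_1\,\rd s\le C.
\]
Thus $\psi\le C\omega_N(W)$ by Lemma~\ref{lem2.2}. Finally, \eqref{key2} gives $w-v\le\tau\psi+B$.
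\end{proof}

\section{$L^\infty$-estimate on $w$}\label{sec4}

The main step is to show that a single interval can stop $w$. No upper bound on $v$ or on $\gamma$ is used.

\begin{proposition}\label{prop4.1}
There is $C_*\ge1$ with the following property. If
\begin{equation}\label{bar}
a\ge C_*,\qquad C_*\omega_N(a)\le\ell\le a,\qquad\ell\min_{[a,a+\ell]}\gamma\ge C_*\rho_N(a),
\end{equation}
then $w<a+\ell/2$ in $[0,\Tm)\times\bar\Omega$.
\end{proposition}

\begin{proof}
Let $\mu:=\min_{[a,a+\ell]}\gamma$ and $\kappa:=C_1\omega_N(2a)\le2C_1\omega_N(a)$. We take $C_*\ge\max\{B,32C_1\}$, so that $w(0)\le a$ and $\kappa\le\ell/16$. Suppose that the conclusion fails. Let $t_2$ be the first time at which $\|w(t_2)\|_\infty=a+\ell/2$, and let $x_0\in\bar\Omega$ be a point where this value is attained. Lemma~\ref{lem3.3} applies on $[0,t_2]$ with $W=2a$.

\emph{Step 1: the crossing is slow.} Let $T:=\ell/(16C_1)$. By~\eqref{key} and~\eqref{e1},
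\begin{equation}\label{slow}
w(t)-w(t')\le\int_{t'}^tP\,\rd s\le\frac\ell8\qquad\text{if }0\le t'\le t\le t_2\text{ and }t-t'\le T.
\end{equation}
Since $w(0)\le a$, this forces $t_1:=t_2-T>0$. It also gives $w(t,x_0)\ge a+3\ell/8$ for $t\in[t_1,t_2]$. Define
\[
y:=2w-v-a-\frac\ell8.
\]
The second identity in~\eqref{key} and~\eqref{e2} give
\[
\int_{t_1}^{t_2}(v-w)\,\rd t\le\tau\cA^{-1}[v(t_1)]\le\kappa.
\]
Consequently,
\begin{equation}\label{low}
\int_{t_1}^{t_2}y(t,x_0)\,\rd t\ge\frac{T\ell}{4}-\kappa\ge\frac{\ell^2}{64C_1}-\frac\ell{16}.
\end{equation}

\emph{Step 2: where $y>0$, the signal lies in the interval.} In $[0,t_2]\times\bar\Omega$ we have $w\le a+\ell/2$ and $w-v\le\ell/16$. Hence $y\le\ell/2$. At a point where $y>0$,
\[
v<2w-a\le a+\ell,\qquad w>a+\frac\ell8-(w-v)\ge a+\frac\ell{16},\qquad v\ge w-\frac\ell{16}>a.
\]
Therefore $\mu u\,\one_{\{y>0\}}\le\varphi\,\one_{\{w>a\}}$. Set $h:=\int_{t_1}^{t_2}u\,\one_{\{y>0\}}\,\rd t$. Using $\varphi=P-\partial_tw$ and~\eqref{slow}, we find
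\[
\mu h\le\int_{t_1}^{t_2}(P-\partial_tw)\,\one_{\{w>a\}}\,\rd t\le\frac\ell8+\big(w(t_1)-a\big)_+\le\ell.
\]
If $w(t_1,x)\le a/2$, then $w(\cdot,x)<a$ on $[t_1,t_2]$ by~\eqref{slow}, so that $h(x)=0$. Lemma~\ref{lem2.3}(b) now yields
\begin{equation}\label{pot}
\cA^{-1}[h]\le\frac\ell\mu\,\cA^{-1}\big[\one_{\{w(t_1)>a/2\}}\big]\le C\,\frac{\ell\rho_N(a)}{\mu}.
\end{equation}

\emph{Step 3: comparison after integration in time.} By~\eqref{Lw}, $\cL[y]\le u+2\tau P$. Let $G$ be a smooth convex function with $G=0$ on $(-\infty,0]$ and $0\le G'\le1$. Then $G(y)\le yG'(y)$, whence
\[
\cL[G(y)]=G'(y)\cL[y]-G''(y)|\nabla y|^2+G(y)-yG'(y)\le u\,\one_{\{y>0\}}+2\tau P.
\]
The function $G(y)$ satisfies the homogeneous Neumann condition. We integrate over $(t_1,t_2)$, apply $\cA^{-1}$, and use $0\le G(y)\le\ell/2$ and~\eqref{slow}. The result is
\[
\int_{t_1}^{t_2}G(y)\,\rd t\le\tau\cA^{-1}\big[G(y(t_1))\big]+2\tau\cA^{-1}\Big[\int_{t_1}^{t_2}P\,\rd t\Big]+\cA^{-1}[h]\le\tau\ell+\cA^{-1}[h]
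\]
in $\bar\Omega$. Now let $G$ converge to the positive part, evaluate at $x_0$, and combine with~\eqref{low} and~\eqref{pot}. After division by $\ell$ we obtain
\[
\ell\le C_2\Big(1+\frac{\rho_N(a)}{\mu}\Big),
\]
where $C_2$ does not depend on $C_*$. By~\eqref{bar}, the right-hand side is at most $2C_2\ell/C_*$. Taking also $C_*>2C_2$ gives a contradiction.
\end{proof}

\section{$L^\infty$-estimate on $v$}\label{sec5}

Throughout this section $\tau>0$ and $J=[a,b]$ with $B\le a<b$. We suppose that $\|v(t)\|_\infty$ reaches the value $b$ at a first time $t_0\in(0,\Tm)$, that $v(t_0,x_0)=b$, and that $W\ge1$ is an upper bound for $w$ in $[0,t_0]\times\Omega$. We show that each of the two quantities in~\eqref{V} is then at most $CW$.

\subsection{Intervals of large motility}

\begin{lemma}\label{lem5.1}
We have $|J|\big(\tau\min_J\gamma-1\big)\le CW$.
\end{lemma}

\begin{proof}
We may assume that $\delta:=\tau\min_J\gamma-1>0$. Set
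\[
Y:=\delta(v-a)+w-\tau\psi-W.
\]
At points of $[0,t_0]\times\Omega$ where $Y>0$, we have $v>a$, hence $v\in J$. By~\eqref{Lw} and $\cL[\psi]=P$, at such points
\[
\cL[Y]=\big(1+\delta-\tau\gamma(v)\big)u-\delta a-W\le0.
\]
Since $Y(0)\le0$, testing with $Y_+$ shows that $Y\le0$ in $[0,t_0]\times\bar\Omega$. At $(t_0,x_0)$, together with~\eqref{e2}, this gives $\delta|J|\le W+C_1\omega_N(W)\le CW$.
\end{proof}

\subsection{Intervals of moderate motility}

Here $\gamma$ may be arbitrarily large below the level $a$. We first find a cylinder with top centre $(t_0,x_0)$ in which such levels do not occur.

\begin{lemma}\label{lem5.2}
We have $|J|\le CW\,\Theta_N(\max_J\gamma)$.
\end{lemma}

\begin{proof}
Let $\ell:=|J|$, $g:=\max_J\gamma$ and $\sigma_0:=t_0/\tau$. We may assume that $\ell\ge C_3W$, where the constant $C_3$ is as large as we please. Write $u_\sigma:=u(t_0-\tau\sigma)$ and $\varphi_\sigma:=\varphi(t_0-\tau\sigma)$ for $\sigma\in[0,\sigma_0]$, and $u_\sigma:=0$ for $\sigma>\sigma_0$. Duhamel's formula reads
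\begin{equation}\label{duh}
v(t_0-\tau\theta)=\cS(\sigma_0-\theta)v^{in}+\int_\theta^\infty\cS(\sigma-\theta)u_\sigma\,\rd\sigma,\qquad\theta\in[0,\sigma_0].
\end{equation}
Since $u=\cA[w]$, it follows from~\eqref{anal} and the semigroup property that, for all $s>0$ and $\sigma\ge0$,
\begin{equation}\label{mor}
s\|\cS(s)u_\sigma\|_\infty+s^{3/2}\|\nabla\cS(s)u_\sigma\|_\infty+s^2\|\partial_s\cS(s)u_\sigma\|_\infty\le CW.
\end{equation}

\emph{Step 1: choice of the cylinder.} Set
\[
F(r):=\int_0^r\big(\cS(\sigma)u_\sigma\big)(x_0)\,\rd\sigma.
\]
By~\eqref{duh}, $F(\infty)\ge b-B\ge\ell$, and by~\eqref{ultra}, $F(\infty)-F(1)\le C$. If $C_3$ is large, there is therefore $r\in(0,\min\{1,\sigma_0\}]$ with $F(r)=\ell/2$. By~\eqref{mor}, $F(2r)\le\ell/2+CW$.

Let $\theta\in[0,r]$ and $x\in\bar\Omega$ with $|x-x_0|\le\sqrt r$. The geodesic distance in $\bar\Omega$ is comparable to the Euclidean one, so~\eqref{duh} and~\eqref{mor} give
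\begin{align*}
v(t_0-\tau\theta,x)&\ge\int_{2r}^\infty\big(\cS(\sigma-\theta)u_\sigma\big)(x)\,\rd\sigma\\
&\ge F(\infty)-F(2r)-CW\int_{2r}^\infty\Big(\frac{\sqrt r}{\sigma^{3/2}}+\frac{r}{\sigma^2}\Big)\,\rd\sigma\\
&\ge b-B-\frac\ell2-CW\ \ge\ a,
\end{align*}
provided that $C_3$ is large. Hence $v\in J$, and thus $\gamma(v)\le g$, at all such points.

\emph{Step 2: comparison of heat kernels.} Let $\lambda:=\max\{c^2,2\tau g\}$ and $D:=\{x\in\Omega:|x-x_0|>\sqrt r\}$. By~\eqref{key} and Step~1,
\[
\tau\partial_tw+\lambda\cA[w]=\lambda u-\tau\varphi+\tau P\ge\frac\lambda2u-\tau\varphi\,\one_D\qquad\text{in }(t_0-\tau r,t_0]\times\Omega.
\]
Duhamel's formula on the time interval $[t_0-\tau r/\lambda,t_0]$ and $0\le w\le W$ then give
\begin{equation}\label{two}
\frac\lambda2\int_0^{r/\lambda}\big(\cS(\lambda\sigma)u_\sigma\big)(x_0)\,\rd\sigma\le W+\tau\int_0^{r/\lambda}\!\!\int_Dk(\lambda\sigma,x_0,x)\,\varphi_\sigma(x)\,\rd x\,\rd\sigma.
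\end{equation}
For $s\in(0,r]$ and $x\in D$, the upper bound in~\eqref{gauss} yields
\[
k(s,x_0,x)\le c\,s^{-N/2}e^{-r/(2cs)}e^{-|x-x_0|^2/(2cr)}\le Cr^{-N/2}e^{-|x-x_0|^2/(2cr)}.
\]
The last function does not depend on $s$, and its integral over $\Omega$ is bounded independently of $r$. By~\eqref{key} and~\eqref{e1}, the last term in~\eqref{two} is thus at most
\[
C\Big\|\int_{t_0-\tau r/\lambda}^{t_0}\varphi\,\rd t\Big\|_\infty\le C\big(W+C_1\tau+C_1\omega_N(W)\big)\le CW.
\]
Together with~\eqref{comp}, this shows that $F(r/\lambda)\le CW\lambda^{(N-2)/2}$. Finally, $F(r)-F(r/\lambda)\le CW\log\lambda$ by~\eqref{mor}. Therefore
\[
\frac\ell2=F(r)\le CW\big(\lambda^{(N-2)/2}+\log\lambda\big)\le CW\,\Theta_N(g).\qedhere
\]
\end{proof}

\section{Global existence and boundedness}\label{sec6}

\begin{proof}[Proof of Theorem~\ref{thm4}]
By~\eqref{key}, $w(t)\le B+\int_0^tP\,\rd s$. Estimate~\eqref{lin} therefore follows from Lemmas~\ref{lem3.1} and~\ref{lem3.2} with $t_1=0$.

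Assume~\eqref{B}. Then $\ell_j\to\infty$, and $(a,\ell)=(a_j,\ell_j)$ satisfies~\eqref{bar} for $j$ large. When $N=2$, this is because $\min_{I_j}\gamma\ge e^{-\beta a_j}$ for large $j$. Hence $w$ is bounded by Proposition~\ref{prop4.1}.

Now let $\tau>0$ and assume~\eqref{V}. Given $W\ge1$, choose $j$ such that $\min J_j\ge B$ and $J=J_j$ violates the conclusion of Lemma~\ref{lem5.1} or that of Lemma~\ref{lem5.2}. Then
\begin{equation}\label{vw}
v<\max J_j\quad\text{on every time interval }[0,T]\subset[0,\Tm)\text{ on which }w\le W,
\end{equation}
and $j$ does not depend on $T$. By~\eqref{lin} and~\eqref{vw}, $v$ is bounded on bounded time intervals. Proposition~\ref{prop2.1} gives $\Tm=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Theorem~\ref{thm4}, $w$ is bounded on $[0,\Tm)\times\Omega$. So is $v$, because $v=w$ if $\tau=0$ and by~\eqref{vw} if $\tau>0$. Proposition~\ref{prop2.1} completes the proof.
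\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $a_j\ge B$ and suppose that $\|v(t)\|_\infty$ reaches $b_j$ at a first time $t_0$. Let $W$ be the larger of $1$ and the maximum of $w$ over $[0,t_0]\times\bar\Omega$. By~\eqref{e2}, $W\le b_j+C_1\omega_N(W)$. Since $\omega_N$ is sublinear, it follows that $W\le Cb_j$. Lemma~\ref{lem5.1} then gives
\[
(b_j-a_j)\Big(\tau\min_{[a_j,b_j]}\gamma-1\Big)\le Cb_j,
\]
with $C$ independent of $j$. For large $j$ this contradicts~\eqref{H}. Hence $v<b_j$ on $[0,\Tm)\times\Omega$ for such $j$, and we conclude with Proposition~\ref{prop2.1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
In each of the four cases, $\gamma$ is uniformly continuous on $[1,\infty)$ or $\gamma'/\gamma$ is semibounded. Thus there is $\Lambda>0$ such that, whenever $s\ge2$ and $0<\ell\le s/2$, one of the intervals $[s-\ell,s]$ and $[s,s+\ell]$, which we call $I(s,\ell)$, satisfies
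\begin{equation}\label{reg}
\min_{I(s,\ell)}\gamma\ge\gamma(s)-\Lambda(1+\ell)\qquad\text{or}\qquad\min_{I(s,\ell)}\gamma\ge e^{-\Lambda\ell}\gamma(s),
\end{equation}
respectively.

We first check~\eqref{V} for $\tau>0$. If $\gamma$ is bounded on $[1,\infty)$, take $J_j=[j,2j]$. Otherwise choose $s_j\to\infty$ with $\gamma(s_j)\to\infty$. If $\ell_j\to\infty$ slowly enough, \eqref{reg} shows that the minimum of $\gamma$ over $I(s_j,\ell_j)$ tends to infinity. These intervals satisfy~\eqref{V}.

It remains to check~\eqref{B}. In case (a), the intervals just constructed will do, since $\omega_N=1$.

In case (b) with $N=3$, choose $s_j\to\infty$ with $s_j^2\gamma(s_j)\to\infty$, and then $\ell_j\to\infty$ so slowly that $\ell_j\le s_j/2$ and $e^{-\Lambda\ell_j}s_j^2\gamma(s_j)\to\infty$. In case (b) with $N=2$, choose $s_j\to\infty$ with $\liminf_j s_j^{-1}\log\gamma(s_j)\ge0$, and $\ell_j=\sqrt{s_j}$. In both situations $I_j=I(s_j,\ell_j)$ satisfies~\eqref{B}.

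In case (c), choose $s_j\to\infty$ with $s_j^{N/(N-2)}\gamma(s_j)\to\infty$. As $s\gamma'(s)/\gamma(s)$ is semibounded, we have $\gamma\ge\gamma(s_j)/C$ on $[s_j/2,s_j]$ or on $[s_j,2s_j]$, and we take that interval as $I_j$.

In case (d), take $I_j=[j,2j]$. Theorem~\ref{thm1} now applies in all cases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ChKa2015} M.~Choulli and L.~Kayser, \emph{Gaussian lower bound for the Neumann Green function of a general parabolic operator}, Positivity 19 (2015), 625--646; arXiv:1301.2906.

\bibitem{Davi1989} E.~B.~Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem{FuJi2020} K.~Fujie and J.~Jiang, \emph{Global existence for a kinetic model of pattern formation with density-suppressed motilities}, J. Differential Equations 269 (2020), 5338--5378.

\bibitem{FuJi2021a} K.~Fujie and J.~Jiang, \emph{Comparison methods for a Keller--Segel-type model of pattern formations with density-suppressed motilities}, Calc. Var. Partial Differential Equations 60 (2021), Paper No.~92.

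\bibitem{FuJi2021b} K.~Fujie and J.~Jiang, \emph{Boundedness of classical solutions to a degenerate Keller--Segel type model with signal-dependent motilities}, Acta Appl. Math. 176 (2021), Paper No.~3.

\bibitem{FuSe2022a} K.~Fujie and T.~Senba, \emph{Global existence and infinite time blow-up of classical solutions to chemotaxis systems of local sensing in higher dimensions}, Nonlinear Anal. 222 (2022), 112987.

\bibitem{FuSe2022b} K.~Fujie and T.~Senba, \emph{Global boundedness of solutions to a parabolic-parabolic chemotaxis system with local sensing in higher dimensions}, Nonlinearity 35 (2022), 3777--3811.

\bibitem{JiLa2021} J.~Jiang and Ph.~Lauren\c{c}ot, \emph{Global existence and uniform boundedness in a chemotaxis model with signal-dependent motility}, J. Differential Equations 299 (2021), 513--541.

\bibitem{JiLa2024} J.~Jiang and Ph.~Lauren\c{c}ot, \emph{Global bounded classical solutions to a parabolic-elliptic chemotaxis model with local sensing and asymptotically unbounded motility}, arXiv:2303.05087.

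\bibitem{JiLa2026} J.~Jiang and Ph.~Lauren\c{c}ot, \emph{Global boundedness induced by asymptotically non-degenerate motility in a fully parabolic chemotaxis model with local sensing}, arXiv:2411.11430.

\bibitem{JLZ2022} J.~Jiang, Ph.~Lauren\c{c}ot and Y.~Zhang, \emph{Global existence, uniform boundedness, and stabilization in a chemotaxis system with density-suppressed motility and nutrient consumption}, Comm. Partial Differential Equations 47 (2022), 1024--1069.

\bibitem{JiWa2020} H.-Y.~Jin and Z.-A.~Wang, \emph{Critical mass on the Keller--Segel system with signal-dependent motility}, Proc. Amer. Math. Soc. 148 (2020), 4855--4873.

\bibitem{KS1971} E.~F.~Keller and L.~A.~Segel, \emph{Model for chemotaxis}, J. Theoret. Biol. 30 (1971), 225--234.

\bibitem{Liu2011} C.~Liu et al., \emph{Sequential establishment of stripe patterns in an expanding cell population}, Science 334 (2011), 238--241.

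\bibitem{Luna1995} A.~Lunardi, \emph{Analytic semigroups and optimal regularity in parabolic problems}, Birkh\"auser, 1995.

\bibitem{MaPi1992} R.~H.~Martin and M.~Pierre, \emph{Nonlinear reaction-diffusion systems}, in Nonlinear equations in the applied sciences, Academic Press, 1992, 363--398.

\bibitem{Pier2010} M.~Pierre, \emph{Global existence in reaction-diffusion systems with control of mass: a survey}, Milan J. Math. 78 (2010), 417--455.

\bibitem{TaWi2017} Y.~Tao and M.~Winkler, \emph{Effects of signal-dependent motilities in a Keller--Segel-type reaction-diffusion system}, Math. Models Methods Appl. Sci. 27 (2017), 1645--1683.

\bibitem{XiJi2023} Y.~Xiao and J.~Jiang, \emph{Global existence and uniform boundedness in a fully parabolic Keller--Segel system with non-monotonic signal-dependent motility}, J. Differential Equations 354 (2023), 403--429; arXiv:2206.12196.

\end{thebibliography}

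\end{document}
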